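\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\mis}{\mathfrak M_d(V)}
\newcommand{\roots}{\mathfrak R^v}
\newcommand{\mS}{\mathfrak S}
\newcommand{\mT}{\mathfrak T}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\title[Hilbert functions in the symplectic Grassmannian]
{Hilbert Functions on Schubert Varieties in the Symplectic Grassmannian:
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of the theorem of
Ghorpade and Raghavan on the Hilbert functions of tangent cones to Schubert
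varieties in the symplectic Grassmannian. It uses only the Bruhat
decomposition, linear algebra, and the rearrangement inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sintro}

Let $X_w$ be a Schubert variety in a flag variety $G/P$. It is a union of
orbits of a Borel subgroup, and each orbit contains exactly one torus-fixed
point $e^v$. Local questions about $X_w$ may therefore be asked at these
points. The Hilbert function of the tangent cone at $e^v$ answers several of
them at once: it gives the multiplicity, and so decides whether the point is
singular.

For minuscule $G/P$ and for the symplectic Grassmannian, Lakshmibai and Weyman
\cite{lw} computed this function by a recursion. For the ordinary
Grassmannian, Kreiman and Lakshmibai \cite{kl} conjectured that it counts
certain monomials, those ``dominated'' by $w$. This was proved by Kodiyalam
and Raghavan \cite{kr} and by Kreiman (see \cite{kreiman}). Ghorpade and
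Raghavan \cite{gr} then established the symplectic analogue. They extract a
basis of the coordinate ring of the tangent cone from standard monomial
theory, and match it with the dominated monomials by analysing the bijection
of \cite{kr} under an involution. Ray and Upadhyay \cite{ru} later identified
this matching as a bounded RSK correspondence.

In this paper we prove the theorem of \cite{gr} by showing directly that the
dominated monomials are themselves a basis. No second basis is needed, and
hence no standard monomial theory and no bijection. The theorem is stated in
Section~\ref{stheorem}. In Section~\ref{sred} we recall that the tangent cone
consists of the symmetric matrices satisfying some rank conditions. Expanding
minors shows that the dominated monomials span its coordinate ring
(Section~\ref{sfurther}).

The key to their linear independence (Section~\ref{scompletion}) is the
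substitution
\[
x_{ac}\longmapsto \sum_{i=1}^{h(a,c)} z_{ia}z_{ic},
\]
where $h(a,c)$ is the smallest of the rank bounds that involve the entry
$(a,c)$. The resulting matrix satisfies all the rank conditions. On the other
hand, one coefficient suffices to see that no nonzero combination of dominated
monomials is sent to zero. An example and the consequence for Gr\"obner bases
are given in Section~\ref{sinterp}.

The closest earlier work belongs to the theory of determinantal varieties.
Sturmfels and Sullivant \cite{ss}, building on Simis and Ulrich \cite{su},
proved that the minors of one fixed size of a generic matrix, or of a generic
symmetric matrix \cite[Example~4.12]{ss}, form a Gr\"obner basis; see also the
survey \cite{conca2}. Their idea is to avoid the RSK correspondence by
splitting a matrix into summands of rank one and a monomial into corresponding
layers. We owe this idea to them, and the coefficient argument of
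\S\ref{ssindep} is an explicit form of their comparison of joins with initial
ideals. Our layers are those of Mirsky \cite{mirsky}, which are also the first
step in the construction of \cite{kr}. What we add is the truncation by $h$.
It lets the argument handle simultaneously the overlapping rank conditions of
different sizes that occur at an arbitrary point $e^v$.

There are other approaches to such mixed conditions. Conca \cite{conca}
treated the case $v=(1,\dots,d)$. Gorla, Migliore and Nagel \cite{gmn}
obtained Gr\"obner bases of symmetric mixed ladder determinantal ideals from
liaison theory. Knutson \cite{knutson} degenerated Schubert patches to subword
complexes, and Escobar, Fink, Rajchgot and Woo \cite{efrw} used these
complexes and $K$-polynomials to find Gr\"obner bases for a class of type~C
Kazhdan--Lusztig ideals. Graham and Kreiman \cite{gk} derived formulas for the
Hilbert series from equivariant $K$-theory. These methods yield more than the
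theorem considered here, but each rests on a substantial theory. We use none
of them, and we need no prior knowledge of the ideal, dimension, or degree of
the tangent cone.

\section{The Theorem}\label{stheorem}

Our notation follows \cite{gr}. Let $k$ be an algebraically closed field of
any characteristic and $d$ a positive integer. Write $[n]=\{1,\dots,n\}$ and
$j^*=2d+1-j$. The set $I(d,2d)$ of $d$-element subsets of $[2d]$ is partially
ordered by listing each subset increasingly and comparing term by term.
Equivalently,
\begin{equation}\label{eorder}
u\le w\iff |u\cap[j]|\ge|w\cap[j]|\quad\text{for all }j\in[2d].
\end{equation}
Those subsets that contain exactly one member of each pair $\{j,j^*\}$ make
up $I(d)$.

Let $V=k^{2d}$, with basis $e_1,\dots,e_{2d}$, carry the alternating form with
$\langle e_i,e_{i^*}\rangle=1$ for $i\le d$ and $\langle e_i,e_j\rangle=0$ for
$j\ne i^*$. The \emph{symplectic Grassmannian} $\mis$ is the variety of
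isotropic $d$-planes in $V$. Let $B$ be the group of upper triangular matrices
in $\mathrm{Sp}(V)$. For $u\in I(d)$, let $e^u\in\mis$ be the span of the
$e_i$ with $i\in u$. The \emph{Schubert variety} $X_u$ is the closure of
$Be^u$, with its reduced structure. We take for granted, as does \cite{gr},
the classical Bruhat decomposition (see \cite{bl} or \cite[Chapter~6]{lr}):
\begin{equation}\label{ebruhat}
\mis=\coprod_{u\in I(d)}Be^u,\qquad X_w=\coprod_{u\in I(d),\ u\le w}Be^u .
\end{equation}

From now on $v\le w$ are fixed in $I(d)$. Put
\[
\roots=\{(r,c)\ :\ r\in[2d]\setminus v,\ c\in v,\ r\le c^*\}.
\]
A \emph{monomial} on $\roots$ is a finite multiset of its elements. A
\emph{$v$-chain} in a monomial is a sequence $(r_1,c_1),\dots,(r_t,c_t)$ of
its elements with
\[
r_1>\dots>r_t>c_t>\dots>c_1 .
\]
The monomial is \emph{$w$-dominated} if every $v$-chain in it satisfies
\begin{equation}\label{edom}
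\bigl(v\setminus\{c_1,\dots,c_t\}\bigr)\cup\{r_1,\dots,r_t\}\ \le\ w
\end{equation}
in $I(d,2d)$. Write $S^v_w(m)$ for the set of $w$-dominated monomials of
degree $m$.

\begin{theorem}[Ghorpade--Raghavan]\label{tmain}
Let $M$ be the maximal ideal of the local ring of $X_w$ at $e^v$, and let
$R=\bigoplus_{m\ge0}R(m)$, with $R(m)=M^m/M^{m+1}$, be the coordinate ring of
the tangent cone. Then $\dim_kR(m)=|S^v_w(m)|$ for every $m\ge 0$.
\end{theorem}

We prove this in the next three sections, after recording its consequence for
multiplicities.

\begin{corollary}\label{cmain}
The multiplicity of $X_w$ at $e^v$ is the number of square-free $w$-dominated
monomials of largest degree.
\end{corollary}

\begin{proof}
Whether a monomial is $w$-dominated depends only on its underlying set. So the
Hilbert series of $R$ is $\sum_F\bigl(q/(1-q)\bigr)^{|F|}$, summed over the
$w$-dominated subsets $F$ of $\roots$. Its pole at $q=1$ has order
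$D=\max|F|$. To obtain the multiplicity, multiply by $(1-q)^D$ and set $q=1$.
\end{proof}

\section{Reduction to symmetric matrices}\label{sred}

Let $x=(x_{ac})_{a,c\in v}$ be a symmetric matrix of variables, so that
$x_{ac}=x_{ca}$, and let $k[x]$ be the polynomial ring in its entries. The map
$(r,c)\mapsto(r^*,c)$ is a bijection from $\roots$ onto the set of pairs
$(a,c)\in v\times v$ with $a\ge c$. We identify $(r,c)$ with the variable
$x_{r^*c}$. Monomials on $\roots$ then become the monomials of $k[x]$.

Both sides of the theorem can be described in terms of the rectangles and
integers
\[
Q_j=\{(a,c)\in v\times v\ :\ c\le j\le 2d-a\},\qquad
n_j=|v\cap[j]|-|w\cap[j]|,
\]
where $j\in[2d]$. By \eqref{eorder} we have $0\le n_j\le d$.

A \emph{chain} of length $t$ is a monomial $x_{a_1c_1}\cdots x_{a_tc_t}$ with
\[
a_1<\dots<a_t,\qquad c_1<\dots<c_t,\qquad a_i\ge c_i\ \text{ for all }i.
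\]
It \emph{ends} at $x_{a_tc_t}$. It \emph{lies in} $Q_j$ if all the $(a_i,c_i)$
belong to $Q_j$, which happens as soon as $(a_t,c_t)$ does. The $v$-chains are
the chains with $a_t+c_t\le2d$. In particular, a chain lying in some $Q_j$ is
a $v$-chain.

\begin{lemma}\label{ldom}
A monomial is $w$-dominated if and only if, for each $j$, the chains that
divide it and lie in $Q_j$ have length at most $n_j$.
\end{lemma}

\begin{proof}
Given a $v$-chain, let $u$ be the left side of \eqref{edom}. Since $c_i<r_i$,
\[
|u\cap[j]|=|v\cap[j]|-|\{i\ :\ c_i\le j<r_i\}| .
\]
The condition $c_i\le j<r_i$ says that $(r_i^*,c_i)\in Q_j$. So by
\eqref{eorder}, $u\le w$ if and only if, for each $j$, at most $n_j$ members
of the $v$-chain lie in $Q_j$. These members form a chain lying in $Q_j$, and
every chain lying in $Q_j$ is a $v$-chain. The lemma follows.
\end{proof}

The next lemma is standard. We write $A|Q_j$ for the submatrix of a matrix
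$A=(A_{ac})_{a,c\in v}$ that occupies the rectangle $Q_j$.

\begin{lemma}\label{lpatch}
There is an isomorphism from an open neighbourhood of $e^v$ in $\mis$ onto the
space of symmetric matrices $A=(A_{ac})_{a,c\in v}$, under which $e^v$
corresponds to $0$ and $X_w$ to
\[
Y=\{A\ :\ \rank(A|Q_j)\le n_j\ \text{ for all }j\in[2d]\}.
\]
\end{lemma}

\begin{proof}
The usual affine chart around $e^v$ of the Grassmannian of all $d$-planes
assigns to an arbitrary matrix $A$ the plane $L$ with basis
\[
f_c=e_c+\sum_{a\in v}\langle e_a,e_{a^*}\rangle A_{ac}\,e_{a^*}\qquad(c\in v).
\]
As $\langle f_a,f_c\rangle=A_{ac}-A_{ca}$, the plane $L$ is isotropic exactly
when $A$ is symmetric.

Let $E_j$ be the span of $e_1,\dots,e_j$. It is stable under $B$, so every
plane in $Be^u$ meets it in dimension $|u\cap[j]|$. By \eqref{eorder} and
\eqref{ebruhat}, an isotropic $L$ therefore belongs to $X_w$ if and only if
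$\dim(L\cap E_j)\ge|w\cap[j]|$ for all $j$. Now $\sum\lambda_cf_c$ lies in
$E_j$ if and only if $\lambda_c=0$ for $c>j$ and
$\sum_{c\le j}A_{ac}\lambda_c=0$ for $a\le 2d-j$. Hence
$\dim(L\cap E_j)=|v\cap[j]|-\rank(A|Q_j)$.
\end{proof}

Let $I\subseteq k[x]$ be the ideal of \emph{all} polynomials that vanish on
$Y$. Since $Y$ is stable under scalar multiplication, $I$ is homogeneous, and
so $R\cong k[x]/I$ as graded rings. Theorem~\ref{tmain} is thus a consequence
of the following statement.

\begin{proposition}\label{pbasis}
The $w$-dominated monomials form a basis of $k[x]/I$.
\end{proposition}

\section{A further reduction}\label{sfurther}

In this section we prove the spanning half of Proposition~\ref{pbasis}. The
\emph{weight} of a monomial $\mS=x_{a_1c_1}\cdots x_{a_mc_m}$ is
\[
\wt(\mS)=a_1c_1+\dots+a_mc_m ,
\]
and its \emph{content} is the multiset $\{a_1,c_1,\dots,a_m,c_m\}$. An
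\emph{antichain} is a monomial, not necessarily square-free, that is divisible
by no chain of length two. We need two forms of the rearrangement inequality.

\begin{lemma}\label{lweight}
\leavevmode
\begin{enumerate}
\item[(A)] A chain $\prod_i x_{a_ic_i}$ has greater weight than
$\prod_i x_{a_ic_{\sigma(i)}}$ for every permutation $\sigma\ne1$.
\item[(B)] An antichain has smaller weight than every other monomial with the
same content.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) If $i<l$ and $\sigma(i)>\sigma(l)$, exchanging these two values of
$\sigma$ raises the weight by $(a_l-a_i)(c_{\sigma(i)}-c_{\sigma(l)})>0$. So
only the identity attains the maximum.

(B) By (A), replacing a chain $x_{ac}x_{a'c'}$ by $x_{ac'}x_{a'c}$ lowers the
weight, and it does not change the content. So every monomial of least weight
for its content is an antichain. It remains to see that an antichain
$\mS\ne1$ is determined by its content. Let $p$ be the largest and $q$ the
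smallest member of the content. Then $\mS$ involves a variable $x_{aq}$ and a
variable $x_{pc}$. These would form a chain if $a<p$ and $q<c$, so one of them
is $x_{pq}$. Divide by $x_{pq}$ and use induction on the degree.
\end{proof}

Suppose that a monomial $\mS$ is not $w$-dominated. By Lemma~\ref{ldom} it is
divisible by a chain $x_{a_1c_1}\cdots x_{a_tc_t}$ lying in some $Q_j$, with
$t>n_j$. The determinant $\det(x_{a_ic_l})_{i,l\in[t]}$ is a $t\times t$ minor
of $x|Q_j$, so it belongs to $I$. By Lemma~\ref{lweight}(A), $\mS$ is then
congruent modulo $I$ to a linear combination of monomials of smaller weight.
By induction on the weight, the $w$-dominated monomials span $k[x]/I$.

\section{Completion of proof}\label{scompletion}

Only linear independence remains. We construct a homomorphism that kills $I$
but kills no nonzero linear combination of $w$-dominated monomials.

\subsection{The substitution}
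For $a,c\in v$, put
\[
h(a,c)=\min\{n_j\ :\ (a,c)\in Q_j\}=\min\{n_j\ :\ c\le j\le 2d-a\},
\]
with $h(a,c)=d$ if there is no such $j$.

This function is symmetric. Indeed, the elements of $u\in I(d)$ that exceed
$2d-j$ are the $i^*$ with $i\in[j]\setminus u$, so
$|u\cap[2d-j]|=d-j+|u\cap[j]|$. Hence $n_{2d-j}=n_j$ for $0<j<2d$. As
$j\mapsto2d-j$ carries the interval $[c,2d-a]$ onto $[a,2d-c]$, we get
$h(a,c)=h(c,a)$.

Taking new variables $z_{ia}$, for $i\in[d]$ and $a\in v$, we may therefore
define a homomorphism of $k$-algebras
\[
\varphi:k[x]\to k[z],\qquad \varphi(x_{ac})=\sum_{i=1}^{h(a,c)}z_{ia}z_{ic}.
\]

\begin{lemma}\label{lkill}
$\varphi(I)=0$.
\end{lemma}

\begin{proof}
Fix $j$. For $(a,c)\in Q_j$, the interval $[c,2d-a]$ contains $j$. Cutting it
at $j$ gives $h(a,c)=\min\{h'(a),h''(c)\}$, where
\[
h'(a)=\min\{n_l\ :\ j\le l\le 2d-a\},\qquad h''(c)=\min\{n_l\ :\ c\le l\le j\}.
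\]
Both numbers are at most $n_j$. Let $z'_{ia}$ be $z_{ia}$ if $i\le h'(a)$ and
$0$ otherwise. Let $z''_{ic}$ be $z_{ic}$ if $i\le h''(c)$ and $0$ otherwise.
Then
\[
\varphi(x_{ac})=\sum_{i=1}^{n_j}z'_{ia}z''_{ic}\qquad\text{for all }(a,c)\in Q_j .
\]
Thus $\varphi(x)|Q_j$ is a sum of $n_j$ matrices of rank at most one.

Since this holds for every $j$, the symmetric matrix $\varphi(x)$ lies in $Y$
whatever values in $k$ are given to the $z_{ia}$. For $f\in I$, the polynomial
$\varphi(f)$ therefore vanishes everywhere. As $k$ is infinite, it is zero.
\end{proof}

\subsection{Proof of linear independence}\label{ssindep}
Let $f\ne0$ be a linear combination of $w$-dominated monomials. Let $\mS$ be a
monomial of greatest weight among those occurring in $f$, and $\lambda\ne0$
its coefficient. We show that $\lambda$ is also a coefficient of $\varphi(f)$.

The \emph{depth} of a variable occurring in $\mS$ is the greatest length of a
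chain that divides $\mS$ and ends at that variable. It is at most $d$. Write
\[
\mS=\mS_1\cdots\mS_d ,
\]
where $\mS_i$ collects the variables of depth $i$ with their multiplicities.
Each $\mS_i$ is an antichain, because depth increases strictly along a chain.
Moreover,
\begin{equation}\label{edepth}
i\le h(a,c)\quad\text{whenever $x_{ac}$ divides $\mS_i$.}
\end{equation}
To see this, take $a\ge c$. If $(a,c)\in Q_j$, then every chain ending at
$x_{ac}$ lies in $Q_j$, so $i\le n_j$ by Lemma~\ref{ldom}.

Now let $\mT$ be any monomial occurring in $f$. Write it as a product of
variables in a fixed order, and multiply out $\varphi(\mT)$. There is one term
for each way of giving every factor $x_{ac}$ a label $i$ with
$1\le i\le h(a,c)$. If $\mT_i$ is the product of the factors labelled $i$, the
exponent of $z_{ia}$ in this term is the multiplicity of $a$ in the content of
$\mT_i$. By \eqref{edepth}, labelling the factors of $\mS$ by their depths is
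allowed. Call the resulting term $\mu$.

Suppose that a labelling of $\mT$ also gives $\mu$. Then $\mT_i$ and $\mS_i$
have the same content for every $i$. By Lemma~\ref{lweight}(B),
$\wt(\mT_i)\ge\wt(\mS_i)$, with equality only if $\mT_i=\mS_i$. But
\[
\sum_i\wt(\mT_i)=\wt(\mT)\le\wt(\mS)=\sum_i\wt(\mS_i)
\]
by the choice of $\mS$. Hence $\mT_i=\mS_i$ for all $i$. This says that
$\mT=\mS$ and that every factor is labelled by its depth.

So $\mu$ arises exactly once, and its coefficient in $\varphi(f)$ is
$\lambda$, in any characteristic. By Lemma~\ref{lkill}, $f\notin I$. This
proves Proposition~\ref{pbasis}, and with it Theorem~\ref{tmain}. \qed

\section{Interpretations}\label{sinterp}

The proof shows that the kernel of $\varphi$ is exactly $I$. In other words,
$\varphi$ parametrizes a dense subset of the tangent cone. We illustrate the
constructions on an example from \cite{gr}.

\begin{example}
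Take $d=5$, $v=(1,2,3,6,7)$ and $w=(3,5,7,9,10)$. Then
$(n_1,\dots,n_{10})=(1,2,2,2,1,2,2,2,1,0)$ and
\[
\bigl(h(a,c)\bigr)_{a,c\in v}=
\begin{pmatrix}
1&1&1&1&1\\ 1&1&1&2&2\\ 1&1&1&2&2\\ 1&2&2&5&5\\ 1&2&2&5&5
\end{pmatrix}.
\]
The cone $Y$ consists of the symmetric matrices whose upper left $3\times3$
block has rank at most $1$ and whose first three columns have rank at most
$2$. By Lemma~\ref{ldom}, a monomial is $w$-dominated when it is divisible by
none of
\begin{gather*}
x_{11}x_{22},\quad x_{11}x_{32},\quad x_{11}x_{33},\quad
x_{21}x_{32},\quad x_{21}x_{33},\quad x_{22}x_{33},\\
x_{11}x_{62}x_{73},\quad x_{21}x_{62}x_{73},\quad x_{31}x_{62}x_{73}.
\end{gather*}
A square-free one of largest degree is the product of the seven variables
absent from this list and four others. The product of the four is either one
of
\[
x_{11}x_{21}x_{31},\quad x_{21}x_{22}x_{31},\quad
x_{22}x_{31}x_{32},\quad x_{31}x_{32}x_{33}
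\]
times one of $x_{62}$, $x_{73}$, or else one of $x_{22}x_{32}$, $x_{32}x_{33}$
times $x_{62}x_{73}$. By Corollary~\ref{cmain} the multiplicity is $8+2=10$,
in agreement with the count of lattice paths in \cite[Example~6.2]{gr}.
\end{example}

\subsection{The Gr\"obner basis interpretation}
As in \cite[\S6.1]{gr}, the theorem yields equations for the tangent cone. For
a chain $C=x_{a_1c_1}\cdots x_{a_tc_t}$, put
$f_C=\det(x_{a_ic_l})_{i,l\in[t]}$. Let $\mathcal C$ be the set of chains
that, for some $j$, lie in $Q_j$ and have length $n_j+1$.

\begin{proposition}
Consider a term order on $k[x]$ in which $C$ is the initial term of $f_C$ for
every $C\in\mathcal C$. Then the $f_C$, $C\in\mathcal C$, form a Gr\"obner
basis of $I$.
\end{proposition}

\begin{proof}
These $f_C$ belong to $I$, so the ideal $J$ generated by $\mathcal C$ is
contained in the initial ideal $\mathrm{in}(I)$. By Lemma~\ref{ldom}, the
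monomials outside $J$ are the $w$-dominated ones. By
Proposition~\ref{pbasis}, $J$ has the same Hilbert function as $I$, and hence
as $\mathrm{in}(I)$. So $J=\mathrm{in}(I)$.
\end{proof}

By Lemma~\ref{lweight}(A), the hypothesis holds for every term order that
compares weights first.

\begin{thebibliography}{99}

\bibitem{bl} S.~Billey and V.~Lakshmibai, \emph{Singular loci of Schubert
varieties}, Progr. Math. 182, Birkh\"auser, Boston, 2000.

\bibitem{conca} A.~Conca, \emph{Gr\"obner bases of ideals of minors of a
symmetric matrix}, J. Algebra \textbf{166} (1994), 406--421.

\bibitem{conca2} A.~Conca, \emph{A universal tale of determinants and
Gr\"obner bases}, arXiv:2403.07098.

\bibitem{efrw} L.~Escobar, A.~Fink, J.~Rajchgot and A.~Woo, \emph{Gr\"obner
bases, symmetric matrices, and type~C Kazhdan--Lusztig varieties},
arXiv:2104.09589.

\bibitem{gr} S.~R.~Ghorpade and K.~N.~Raghavan, \emph{Hilbert functions of
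points on Schubert varieties in the symplectic Grassmannian}, Trans. Amer.
Math. Soc. \textbf{358} (2006), 5401--5423; arXiv:math/0409338.

\bibitem{gmn} E.~Gorla, J.~C.~Migliore and U.~Nagel, \emph{Gr\"obner bases via
linkage}, arXiv:1008.5314.

\bibitem{gk} W.~Graham and V.~Kreiman, \emph{Excited Young diagrams,
equivariant $K$-theory, and Schubert varieties}, arXiv:1302.3009.

\bibitem{knutson} A.~Knutson, \emph{Schubert patches degenerate to subword
complexes}, Transform. Groups \textbf{13} (2008), 715--726.

\bibitem{kr} V.~Kodiyalam and K.~N.~Raghavan, \emph{Hilbert functions of
points on Schubert varieties in Grassmannians}, J. Algebra \textbf{270}
(2003), 28--54.

\bibitem{kreiman} V.~Kreiman, \emph{Local properties of Richardson varieties
in the Grassmannian via a bounded Robinson--Schensted--Knuth correspondence},
J. Algebraic Combin. \textbf{27} (2008), 351--382.

\bibitem{kl} V.~Kreiman and V.~Lakshmibai, \emph{Multiplicities of singular
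points in Schubert varieties of Grassmannians}, in: Algebra, arithmetic and
geometry with applications (West Lafayette, IN, 2000), Springer, Berlin, 2004,
553--563.

\bibitem{lr} V.~Lakshmibai and K.~N.~Raghavan, \emph{Standard monomial theory:
invariant theoretic approach}, Encyclopaedia Math. Sci. 137, Springer, Berlin,
2008.

\bibitem{lw} V.~Lakshmibai and J.~Weyman, \emph{Multiplicities of points on a
Schubert variety in a minuscule $G/P$}, Adv. Math. \textbf{84} (1990),
179--208.

\bibitem{mirsky} L.~Mirsky, \emph{A dual of Dilworth's decomposition theorem},
Amer. Math. Monthly \textbf{78} (1971), 876--877.

\bibitem{ru} P.~Ray and S.~Upadhyay, \emph{Local properties of Schubert
varieties in the symplectic Grassmannian via a bounded RSK correspondence},
arXiv:1903.11093.

\bibitem{su} A.~Simis and B.~Ulrich, \emph{On the ideal of an embedded join},
J. Algebra \textbf{226} (2000), 1--14.

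\bibitem{ss} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant
varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891;
arXiv:math/0506223.

\end{thebibliography}

\end{document}
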